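# Regular Separability of Pushdown Systems from VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two languages are regularly separable if some regular language includes the first and avoids the second. We prove that this is decidable for a context-free language and a VASS reachability language, which was an open problem. The first language may even be given by a pushdown VASS. The key is that inseparability always has a *linear witness*: a single word pattern that both languages pump, at different speeds. For a broad class of systems, this makes separability from VASS decidable as soon as emptiness is.

We then consider alphabetically bidirected systems. Orlikowski and Zetzsche proved EXPSPACE-completeness for two VASS and asked about a pushdown automaton and a VASS. We show that this problem is TOWER-complete. On the way, we show that reachability in bidirected pushdown VASS is TOWER-complete as well.

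## 1 Introduction

Languages $L$ and $K$ are *regularly separable*, written $L\mid K$, if a regular language includes $L$ and is disjoint from $K$. This is undecidable for two context-free languages [20], and even for two one-counter automata [5]. For vector addition systems with states (VASS), decidability was first shown in special cases [3, 4, 5, 6, 7] and then in general by Keskin and Meyer [12].

**Open questions.** Orlikowski and Zetzsche [18] recently proved that the problem is EXPSPACE-complete for alphabetically bidirected VASS. The first challenge they list is whether separability is decidable in the "CFL vs. VASS" setting. The second asks for a general link between separability and intersection emptiness. As a step towards the first, they propose the case where both the pushdown automaton and the VASS are alphabetically bidirected.

**Contributions.** Our *main result* is that regular separability of a pushdown VASS (PVASS) from a VASS is decidable, with no bidirectedness assumption (Corollary 4.2). This settles "CFL vs. VASS". The VASS cannot be given even one zero-testable counter, by [5].

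We show that $L$ and $K$ are inseparable if and only if there are words $u_l,v_l$, integers $c_l$ and positive integers $a_l,b_l$ such that, for all large $t$,
$$u_0v_1^{c_1+ta_1}u_1\cdots v_k^{c_k+ta_k}u_k\in L\quad\text{and}\quad u_0v_1^{c_1+tb_1}u_1\cdots v_k^{c_k+tb_k}u_k\in K .$$
About $L$, the proof uses only that its runs are well-quasi-ordered and can be amalgamated. For every class of such languages with basic closure properties, separability from VASS is therefore decidable exactly when emptiness is (Theorem 4.1). This gives a link of the kind sought in the second challenge.

Our *second main result* answers the question from [18] with the exact complexity. Separability of an alphabetically bidirected PVASS from an alphabetically bidirected VASS is TOWER-complete, and hardness holds already for pushdown automata (Theorem 6.1). The proof also improves the Ackermann upper bound for bidirected PVASS reachability [10] to TOWER, matching the lower bound of [10].

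**Key insights.** Inseparability yields two sequences of words, one from each language, that finite automata eventually cannot distinguish. We embed one fixed run into the runs of the first sequence and study the infixes that can be pumped inside its gaps. The central observation is that their effects generate a *finitely generated* monoid. Hence finitely many pumps suffice to imitate the counter movements of the second sequence. Amalgamating many copies lets us make these movements in small steps, so that no counter becomes negative.

Several ingredients are borrowed. Amalgamation systems are due to Anand, Schmitz, Schütze and Zetzsche [1], and the ordering on PVASS runs is from [14]. Linear witnesses for sets of vectors appear in [4]. Bounding linear forms on infixes by an automaton is from [7], and dimension serves as a rank in [15]. Pumping up, moving slowly and pumping down follows Lambert [13], whose method is also used in [12].

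**Structure of the paper.** Section 2 fixes notation and Section 3 treats amalgamation systems. Section 4 derives the main result from a key lemma, which is proved in Section 5. Section 6 covers bidirected systems.

## 2 Preliminaries

**Basic notions.** We write $v(x)$ for the $x$-th entry of a vector and $\mathbf 1$ for the all-ones vector. A vector is *positive* if all its entries are. A word of length $\ell$ has the *cuts* $0,\dots,\ell$, where cut $p$ follows the $p$-th letter.

Throughout, $A$ is a finite alphabet with a morphism $\mathrm{eff}\colon A^*\to\mathbb Z^d$, whose $x$-th entry is $\mathrm{eff}_x$. The *value* $\mathrm{val}(q)$ of a cut $q$ is the effect of the prefix ending at $q$. Let $D$ be the set of words with effect $0$ whose cuts all have values $\ge0$.

We use Dickson's and Higman's lemmas and Kruskal's theorem on well-quasi-orders (wqos). Linear algebra is over $\mathbb Q$, and we need two standard facts.

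- **(F1)** Every subgroup $\Lambda\subseteq\mathbb Z^k$ is finitely generated and equals $\bigcap_{m\ge1}(\Lambda+m\mathbb Z^k)$.
- **(F2)** The cone generated by a finite set $G$ with span $X$ has the form $\{v\in X: \lambda_j(v)\ge0\text{ for all }j\}$, for finitely many linear forms $\lambda_j$, none vanishing on $X$. Its relative interior is given by the strict inequalities. It consists of the combinations of $G$ with all coefficients positive.

**Pushdown VASS.** A *PVASS* is a finite automaton with a stack and counters over $\mathbb N$. A transition reads a letter or $\varepsilon$, adds an integer vector to the counters, and may push or pop one symbol. Accepting runs lead from the initial to the final state, and begin and end with empty stack and zero counters. A *VASS* has no stack, and a *pushdown automaton* has no counters. Emptiness is decidable for PVASS [11].

**Fixing one language.** Given a VASS $V$, let $A$ be its set of transitions. Let $R\subseteq A^*$ be the regular set of paths from the initial to the final state, and let $h$ map each transition to its label. Then $L(V)=h(R\cap D)$.

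**Lemma 2.1** ([3, 7]). *For every language $L$, we have $L\mid L(V)$ if and only if $(h^{-1}(L)\cap R)\mid D$.*

*Proof.* If $S$ separates the first pair, then $h^{-1}(S)\cap R$ separates the second. If $S$ separates the second pair, then the complement of $h(R\setminus S)$ separates the first. ∎

## 3 Amalgamation systems

An *embedding* of $a_1\cdots a_\ell$ into a word $w$ is a factorisation $w=g^0a_1g^1\cdots a_\ell g^\ell$. The *gap word* $g^p$ extends from a cut $p^-$ of $w$ to a cut $p^+$. The cuts from $p^-$ to $p^+$ form *gap $p$*, so the gaps partition the cuts of $w$.

The following is a variant of the definition in [1].

**Definition 3.1.** An *amalgamation system* $\mathcal S$ consists of a set of *runs*, each with a word over $A$, and of *admissible* embeddings $\rho\to\sigma$ between the words of runs, such that:

- **(A1)** Admissible embeddings are closed under composition.
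- **(A2)** Let $\rho_1,\rho_2,\dots$ be runs whose letters are labelled from a wqo. Then for some $i<j$, there is an admissible embedding $\rho_i\to\rho_j$ that is *monotone*, i.e. maps each letter to one with a greater or equal label.
- **(A3)** Given admissible embeddings $\rho\to\sigma$ and $\rho\to\tau$ with gap words $f^p$ and $g^p$, there is an admissible embedding $\rho\to\pi$ whose $p$-th gap word is $f^pg^p$ or $g^pf^p$, for each $p$.

Its language $L(\mathcal S)$ is the set of words of runs. It is *effective* if runs, their words and the admissible embeddings can be enumerated.

An *amalgamation class* is a language class with two properties. It is effectively closed under inverse morphisms and intersection with regular languages. Moreover, for each member $L$, one can compute an effective system $\mathcal S$ and a morphism $g$ with $L=g(L(\mathcal S))$.

**Labels on cuts.** We usually label the cuts of non-empty words, and give each letter the pair of labels of its two cuts. A *mark* is a label component that is compared by equality and occurs at only one cut. A monotone embedding has an empty gap word at every marked cut. If the first and last cut are marked, then the label of each cut $p$ is at most the labels of $p^-$ and $p^+$.

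**Merges.** An *extension* of $\rho$ is a run together with an admissible embedding of $\rho$ into it. A *merge* of extensions $\sigma_1,\dots,\sigma_r$ is obtained by inserting, at each cut $p$ of $\rho$, their $p$-th gap words in some order. By (A3), some merge is the word of an extension of $\rho$.

A cut in gap $p$ of a merge corresponds to a cut $q$ in gap $p$ of some $\sigma_j$. Its value is
$$\mathrm{val}_{\sigma_j}(q)+\sum_{i\ne j}\bigl(\mathrm{val}_{\sigma_i}(p^{\pm})-\mathrm{val}_\rho(p)\bigr),\tag{1}$$
where we take $p^+$ if $\sigma_i$ precedes $\sigma_j$ in this gap, and $p^-$ otherwise.

The next lemma is essentially in [1, 14]. We prove it for our variant.

**Lemma 3.2.** *The PVASS languages form an amalgamation class.*

*Proof.* The closure properties follow from product constructions. A PVASS language is a morphic image of $C\cap D$ with $C$ context-free. We first build a system from a grammar for $C$.

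Runs are derivation trees. Let $\square$ be a new letter of effect $0$, which the morphism will erase. A node with production $X\to s_1\cdots s_k$ has the word $\square w_1\square\cdots\square w_k\square$, where $w_i$ is the terminal $s_i$ or the word of the corresponding child. To embed a tree $S$ into a tree $T$ with the same root nonterminal, choose a node of $T$ that carries the root production of $S$. Then embed each child of $S$ into the corresponding child of that node.

Now (A1) is clear. (A2) is Kruskal's theorem, where a node is labelled by its production and the labels of its own letters. An embedding inserts one context $X\Rightarrow^*uXv$ above each node. Because of the letters $\square$, each such $u$ and $v$ is an entire gap word, and all other gap words are empty. Stacking the contexts of two embeddings gives (A3).

Finally, keep only the runs whose word is in $D$, and only the embeddings that are monotone for $\mathrm{val}$. This preserves (A1), and (A2) follows by adding $\mathrm{val}$ to the labels. By (1), a merge of such extensions is again in $D$ and monotone for $\mathrm{val}$, which gives (A3). ∎

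## 4 Linear witnesses

A *pattern* is a tuple of words $W=(u_0,v_1,u_1,\dots,v_k,u_k)$. For $e\in\mathbb N^k$, put $W(e)=u_0v_1^{e_1}u_1\cdots v_k^{e_k}u_k$. A *linear witness* for $(L,K)$ consists of a pattern $W$, a vector $c\in\mathbb Z^k$ and positive vectors $a,b\in\mathbb N^k$ such that $W(c+ta)\in L$ and $W(c+tb)\in K$ for all large $t$. For $k=0$, this is a common word.

**Theorem 4.1.** *Let $L$ belong to an amalgamation class $\mathcal C$ and let $K$ be a VASS language.*

1. *$L$ and $K$ are not regularly separable if and only if they have a linear witness.*
2. *Regular separability of languages in $\mathcal C$ from VASS languages is decidable if and only if emptiness is decidable for $\mathcal C$.*

Lemma 3.2 and [11] now give the main result. For context-free languages, [11] is not needed.

**Corollary 4.2.** *Regular separability of a PVASS language from a VASS language is decidable. In particular, this holds for a context-free language and a VASS language.*

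The theorem rests on the following lemma.

**Lemma 4.3.** *Let $\mathcal S$ be an amalgamation system such that $L(\mathcal S)$ is not regularly separable from $D$. Then there are a pattern $W$ with all $v_l\neq\varepsilon$, a vector $c\in\mathbb Z^k$ and a positive $b\in\mathbb N^k$ such that*

- *$W(c+t\mathbf 1)\in L(\mathcal S)$ for infinitely many factorials $t$, and*
- *$W(c+tb)\in D$ for all large $t$.*

We postpone its proof to Section 5.

*Proof of Theorem 4.1.* Suppose there is a linear witness, and consider a DFA with $r$ states. If $t$ is a large multiple of $r!$, then $v_l^{c_l+ta_l}$ and $v_l^{c_l+tb_l}$ act identically on its states. So the DFA does not separate $L$ from $K$.

For the remaining statements, write $K=h(R\cap D)$ and $h^{-1}(L)\cap R=g(L(\mathcal S))$. The language $D'=g^{-1}(D)$ is defined like $D$, using $\mathrm{eff}\circ g$. By Lemma 2.1, and by taking images and preimages of separators under $g$, we have $L\mid K$ if and only if $L(\mathcal S)\mid D'$.

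*Certificates.* Given $W$ with $k\ge1$ and all $v_l\neq\varepsilon$, take the automaton that reads $W(\mathbf 1)$ along a path. For each $l$, add a copy of the last edge of $v_l$ that leads back to the start of $v_l$. Its accepting paths spell the words $W(e)$ with $e\ge\mathbf 1$, using the $l$-th new edge $e_l-1$ times. Label the cuts of $W(e)$ by the states on this path, and mark the first and last cut.

A *certificate* for $(W,c)$ consists of:

- numbers $t_0<t_1<\dots<t_r$ such that $c+t_0\mathbf 1\ge\mathbf 1$ and $\gamma=\gcd_j(t_j-t_0)$ divides $t_0$;
- runs $\pi_j$ with words $W(c+t_j\mathbf 1)$;
- label-preserving admissible embeddings $\pi_0\to\pi_j$ for $j\ge1$.

The gap words of these embeddings are read on cycles. So their merges are read on accepting paths, and the edge counts add up. Hence $W(c+t\mathbf 1)\in L(\mathcal S)$ for all $t\in t_0+\sum_j\mathbb N(t_j-t_0)$, which includes all large multiples of $\gamma$.

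Conversely, suppose $W(c+t\mathbf 1)\in L(\mathcal S)$ for infinitely many factorials $t$. By (A2) and Ramsey's theorem, the run for some $t_0$ embeds, preserving labels, into the runs for infinitely many factorials $t$. The gcd of the differences $t-t_0$ is attained by finitely many of them. It divides all large factorials, and hence divides $t_0$. So a certificate exists.

*Part 1.* Let $L$ and $K$ be inseparable. Lemma 4.3, together with a certificate if $k\ge1$, gives a linear witness for $(L(\mathcal S),D')$. Applying $g$ gives one for $(h^{-1}(L)\cap R,\,D)$. Multiply $b$ by $r!$, where $r$ is the size of a DFA for $R$. By the first paragraph, $W(c+tb)\in R$ for large $t$. Applying $h$ gives a witness for $(L,K)$.

*Part 2.* Emptiness is separability from the set of all words. Conversely, let emptiness be decidable. Then separability is semi-decidable, by enumerating regular languages and testing emptiness on both sides.

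To semi-decide inseparability, search for a word in $L(\mathcal S)\cap D'$, or for $W,c$, a certificate and a positive $b$ with $W(c+tb)\in D'$ for all large $t$. The last condition is decidable. Indeed, each counter attains its minimum in some $u_l$ or in the first or last copy of some $v_l$, and the values at these finitely many cuts are affine in $t$. ∎

## 5 Constructing a witness

We now prove Lemma 4.3. If $L(\mathcal S)$ meets $D$, we take $k=0$. So assume that they are disjoint. In particular, $\varepsilon\notin L(\mathcal S)$.

**Overview of the proof.** We cut two indistinguishable sequences into blocks and choose a base run. We then find finitely many pumps that generate all movements in its gaps. Next we choose target counter values between the gaps. Finally, we merge many copies of the pumps and choose exponents that meet the targets.

**Twins.** All sequences are indexed by an infinite subset of $\mathbb N$, which we shrink finitely many times. Sequences of words are concatenated termwise, so a factorisation has a fixed number of factors.

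Write $u\equiv_r v$ if $u$ and $v$ act identically in every DFA with at most $r$ states. This is a congruence of finite index. Two sequences $u,v$ are *twins* if, for each $r$, we have $u_n\equiv_r v_n$ for almost all $n$. Twins eventually agree on every regular property, and products of twins are twins.

The union of the $\equiv_n$-classes that meet $L(\mathcal S)$ is regular, so it meets $D$. Hence there are twins $w,z$ with $w_n\in L(\mathcal S)$ and $z_n\in D$. Let $\sigma_n$ be a run with word $w_n$.

**Claim 5.1.** *If $u=u^1\cdots u^k$ and $v$ are twins, then $v=v^1\cdots v^k$, where each $v^i$ is a twin of $u^i$.*

*Proof.* For fixed $r$, there are finitely many concatenations of $k$ classes of $\equiv_r$, and each is regular. So almost every $v_n$ has a factorisation with $v^i_n\equiv_r u^i_n$ for all $i$. For each $n$, choose one with the largest possible $r\le n$. ∎

Besides residues of effects, we use two regular properties. Here $B$ and $\alpha$ are numbers and $\lambda$ is a linear form.

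- **(R1)** Every infix $u$ satisfies $\lambda(\mathrm{eff}(u))\ge -B$. An automaton checks this by storing the minimum over all suffixes of the input read so far.
- **(R2)** Every prefix $u$ satisfies $0\le\alpha+\mathrm{eff}_x(u)\le B$. Likewise for suffixes, with $\alpha-\mathrm{eff}_x(u)$.

**Blocks.** For a sequence $u$, consider the linear forms that are bounded on the effects of all infixes of all $u_n$. They form a vector space. Let $\mathrm{sp}(u)\subseteq\mathbb Q^d$ be their common kernel, so that they are exactly the forms vanishing on $\mathrm{sp}(u)$. The infix effects fall into finitely many classes modulo $\mathrm{sp}(u)$. By (R1), twins have the same space.

Passing to a factor or a subsequence can only shrink the space. So every sequence has a *stable* subsequence, meaning one whose space equals that of all its subsequences.

Call $u$ *irreducible* if every factorisation of every subsequence has a factor with space $\mathrm{sp}(u)$. Subsequences inherit this property. By induction on $\dim\mathrm{sp}(u)$, every sequence has a subsequence that is a product of irreducible ones.

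We may therefore write $w=w^1\cdots w^\kappa$, with irreducible *blocks* $w^i$ consisting of non-empty words. Claim 5.1 gives a matching factorisation $z=z^1\cdots z^\kappa$. For $i\in[0,\kappa]$, *boundary $i$* is the cut after the first $i$ blocks.

**Anchors.** Pass to a subsequence on which the value of each counter $x$ at each boundary $i$ of $z_n$ is constant or tends to infinity. If it is a constant $\alpha(i,x)$, we call $(i,x)$ an *anchor*. All pairs $(0,x)$ and $(\kappa,x)$ are anchors with value $0$.

Consider a word divided into $\kappa$ blocks. Its *error* $\delta$ is the vector with the entry
$$\mathrm{val}(\text{boundary }i)(x)-\alpha(i,x)$$
for each anchor $(i,x)$. The *height* of a cut $q$ for this anchor is
$$\alpha(i,x)+\mathrm{val}(q)(x)-\mathrm{val}(\text{boundary }i)(x).$$
The cut is *safe* for the anchor if all cuts between boundary $i$ and $q$, inclusive, have non-negative height. Here $q$ may lie on either side of the boundary.

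Let $\delta_n$ be the error of $w_n$. Since the blocks of $w$ and $z$ are twins, every $m\geq1$ divides $\delta_n$ for almost all $n$. Pass to a subsequence such that the span of the vectors $\delta_n$ is the same for all further subsequences.

**The base run.** Mark each boundary of $w_n$. For each anchor, label every cut by its height if it is safe, and otherwise by a symbol $\bot$ incomparable to all numbers. By (A2) and Ramsey's theorem, one of the runs embeds monotonically into infinitely many others. Call it $\rho$, and keep only those others as our sequence $\sigma_n$.

Let $a_1\cdots a_\ell$ be the word of $\rho$, with boundaries $0=\beta_0<\dots<\beta_\kappa=\ell$. Apply Claim 5.1 to each block and drop finitely many indices. We obtain
$$w_n=g^0_na_1g^1_n\cdots a_\ell g^\ell_n,\qquad z_n=\tilde g^0_na_1\tilde g^1_n\cdots a_\ell\tilde g^\ell_n,$$
where $g^p$ and $\tilde g^p$ are twins, and both are empty when $p$ is a boundary.

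We may assume that every $g^p$ is stable. Put $X_p=\mathrm{sp}(g^p)$. By irreducibility, each block $i$ has a *full gap* $p^*\in[\beta_{i-1},\beta_i]$, meaning that $X_p\subseteq X_{p^*}$ for all $p\in[\beta_{i-1},\beta_i]$.

Gap $p$ *moves* counter $x$ if some vector of $X_p$ has a non-zero $x$-entry. Equivalently, $\mathrm{eff}_x$ is unbounded on the infixes of $g^p$.

**Claim 5.2.** *Let $(i,x)$ be an anchor such that no gap strictly between $\beta_i$ and $p$ moves $x$. Then all cuts of gap $p$ are safe for $(i,x)$, in every $\sigma_n$ and in every merge of such runs.*

*Proof.* The case $p=\beta_i$ is trivial, and by symmetry we take $p>\beta_i$. Between boundary $i$ and the start of gap $p$ in $z_n$, counter $x$ starts at $\alpha(i,x)$ and stays in an interval $[0,B]$ independent of $n$. By (R2), the cut $p^-$ is safe in almost all $w_n$.

Since $\bot$ is incomparable to numbers, the cut $p$ is safe in $\rho$, and then $p^+$ is safe in every $\sigma_n$. Formula (1) also holds for heights, as one sees by subtracting its instance at boundary $i$. For cuts in the gaps $\beta_i,\dots,p$, all its terms are non-negative by safety and monotonicity. ∎

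**Pumps.** Give each cut of $\sigma_n$ two more labels, both from finite sets and compared by equality. The first is the gap $p$ containing the cut. The second is the class modulo $X_p$ of the effect from $p^-$ to the cut.

An admissible embedding $\sigma_n\to\sigma_m$ is *good* if it is monotone for all labels. Its non-empty gap words are its *pumps*. By the new labels, $g^p_m$ arises from $g^p_n$ by inserting pumps with effects in $X_p$. We call these the *pumps of gap $p$*.

Let $P_p$ be the monoid generated by the effects of the pumps of gap $p$, over all good embeddings. Let $I_p$ be the set of effects of infixes of the words $g^p_n$.

**Claim 5.3.** *The monoid $P_p$ is finitely generated and spans $X_p$. Moreover, $I_p\subseteq F+P_p$ for a finite set $F$.*

*Proof.* Write $u\preceq v$ if $v-u\in P_p$. We first show that $\preceq$ is a wqo on $I_p$. Given an infinite sequence of infixes, take for each a run $\sigma_n$ containing it in gap $p$, and mark its two end cuts. By (A2), there is a good embedding from an earlier run to a later one that respects the marks. So the later infix arises from the earlier one by inserting pumps of gap $p$.

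It follows that $I_p\subseteq F+P_p$ with $F$ finite. Hence every form vanishing on $P_p$ is bounded on $I_p$, so $P_p$ spans $X_p$.

Pumps are themselves infixes, so a subset of $I_p$ generates $P_p$. By Higman's lemma, $\preceq$ is a wqo on all of $P_p$. The group $U=P_p\cap -P_p$ is finitely generated. Let $B$ be a finite basis of $P_p\setminus U$ with respect to $\preceq$. Every $u\in P_p\setminus U$ is the sum of an element of $B$ and an element of $P_p$ strictly below $u$. By well-foundedness, $B$ and $U$ generate $P_p$. ∎

For a good embedding $e\colon\sigma_n\to\sigma_m$, write $\delta_e=\delta_n$ and $\Delta_e=\delta_m-\delta_n$. Let $\Lambda$ be the group generated by all $\Delta_e$.

**Claim 5.4.** *There is a good embedding $e_0$ with $\delta_{e_0}\in\Lambda$. The span of $\Lambda$ contains $\delta(\rho)$ and all $\delta_n$.*

*Proof.* By (A2) and Ramsey's theorem, some $\sigma_n$ has good embeddings into infinitely many $\sigma_m$. For these $m$ we have $\delta_n\in\delta_m+\Lambda$, and $\delta_m$ is eventually divisible by any given number. So $\delta_n\in\Lambda$ by (F1). Then $\Lambda$ contains infinitely many $\delta_m$. The second statement follows because we stabilised the span of the errors before choosing $\rho$. ∎

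Fix a finite set $E\ni e_0$ of good embeddings such that:

- the vectors $\Delta_e$ with $e\in E$ generate $\Lambda$;
- for each $p$, the set $G_p$ of effects of their pumps of gap $p$ generates $P_p$.

Let $C_p$ be the cone generated by $G_p$.

**Target values.** In the word $W(c+tb)$, the counters at the start of gap $p$ will grow in proportion to $ty_p$, for the following vectors $y_p$.

**Claim 5.5.** *There are $y_0,\dots,y_{\ell+1}\in\mathbb Q_{\ge0}^d$ such that:*

- *(a) $y_{p+1}-y_p$ is in the relative interior of $C_p$, for every $p\in[0,\ell]$;*
- *(b) $y_{\beta_i}(x)=0$ for every anchor $(i,x)$;*
- *(c) if $y_p(x)=0$, then there is an anchor $(i,x)$ such that no gap $q$ with $\beta_i\le q<p$ or $p\le q\le\beta_i$ moves $x$.*

*Proof.* Let $Z_p(n)$ be the value in $z_n$ at the start of gap $p$, and let $Z_{\ell+1}(n)=0$. Let $Z_{p,x}(n)$ be the value at a cut of that gap where counter $x$ is largest. For this proof only, pass to a subsequence on which

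- every entry of these vectors is constant or strictly increasing, and
- $Z_{p+1}-Z_p$ and $Z_{p,x}-Z_p$ are constant modulo $X_p$.

Fix $n$. For a large $m$, put $y_p=Z_p(m)-Z_p(n)$ and $y_{p,x}=Z_{p,x}(m)-Z_{p,x}(n)$. These vectors are non-negative, and (b) holds. Both $y_{p,x}-y_p$ and $y_{p+1}-y_p=\mathrm{eff}(\tilde g^p_m)-\mathrm{eff}(\tilde g^p_n)$ lie in $X_p$.

For (a), let $\lambda$ be one of the forms describing $C_p$ in (F2). By Claim 5.3 and (R1), there is a $B$ such that $\lambda\circ\mathrm{eff}\ge-B$ on all infixes of $\tilde g^p$. Suppose $\lambda(\mathrm{eff}(\tilde g^p_m))\le B'$ for infinitely many $m$. Then $\lambda\circ\mathrm{eff}\le B'+2B$ on all infixes of these words. By stability, $\lambda$ vanishes on $X_p$, a contradiction. So $\lambda(\mathrm{eff}(\tilde g^p_m))\to\infty$, and (a) holds for large $m$.

We now repair the violations of (c) one at a time, keeping the auxiliary vectors fixed. Each step preserves (a), (b) and all positive entries. To track how the auxiliary vectors relate to the $y_r$, we compute every repair from the original vectors and average the results at the end. This is allowed because (a) and (b) are convex conditions.

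Let $(p,x)$ violate (c). Then $\beta_{i-1}<p\le\beta_i$ for some $i$. Let $p^*$ be a full gap of block $i$.

Suppose $p\le p^*$. Either $(i-1,x)$ is not an anchor, or some gap in $[\beta_{i-1},p-1]$ moves $x$. In both cases, $y_{q,x}(x)>0$ for some $q\in[\beta_{i-1},p-1]$. For a small $\eta>0$, replace $y_r$ by
$$(1-\eta)y_r+\eta\, y_{q,x}\qquad\text{for all }r\in[q+1,p^*].$$
The difference across gap $q$ changes by a small vector of $X_q$. The differences across gaps $q+1,\dots,p^*-1$ are scaled by $1-\eta$. The difference across gap $p^*$ changes by a small vector of $X_q+\dots+X_{p^*-1}\subseteq X_{p^*}$. So (a) still holds, and now $y_p(x)>0$.

If $p>p^*$, there is likewise a $q\in[p,\beta_i]$ with $y_{q,x}(x)>0$, and we make the same replacement for $r\in[p^*+1,q]$.

In both cases, only indices in $(\beta_{i-1},\beta_i]$ are affected. Since $C_{\beta_i}=\{0\}$, condition (a) forces $y_{\beta_i}=y_{\beta_i+1}$, so (b) is preserved. The average of the original tuple and all repaired tuples satisfies (a), (b) and (c). ∎

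**Moving in small steps.** Let $G\subseteq\mathbb Z^d$ be finite, $N\in\mathbb N$ and $y,y'\in\mathbb Q^d_{\ge0}$. A *round* is a sequence of at most $N$ vectors from $G$, containing each of them, such that for every $x$:

- if $y(x)=0$, then the first non-zero $x$-entry, if any, is positive;
- if $y'(x)=0$, then the last non-zero $x$-entry, if any, is negative.

**Claim 5.6.** *Let $y'-y$ be in the relative interior of the cone of $G$, and let $M$ be large enough. For every concatenation $s_1,\dots,s_k$ of $M$ rounds, there are positive rationals $b_l$ such that the points $Y_l=y+\sum_{j\le l}b_js_j$ satisfy $Y_l\ge0$ and $Y_k=y'$. Moreover, $Y_l(x)=0$ holds only if*
$$y(x)=s_1(x)=\dots=s_l(x)=0\quad\text{or}\quad y'(x)=s_{l+1}(x)=\dots=s_k(x)=0.$$

*Proof.* Coordinates on which $G$ vanishes stay constant, so we ignore them. There are finitely many rounds, so we may fix the first and the last one.

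Give the first round the weights $\eta,\eta^2,\dots$ and the last round the weights $\dots,\eta^2,\eta$. Compute the points of the first round forwards from $y$, and those of the last round backwards from $y'$. For small $\eta$, these points satisfy the claim. Moreover, the point $y^+$ after the first round and the point $y^-$ before the last round are positive.

For small $\eta$, (F2) also gives $y^--y^+=\sum_{s\in G}\gamma_ss$ with all $\gamma_s>0$. In each remaining round, split the weight $\gamma_s/(M-2)$ evenly among the occurrences of $s$. These rounds stay within distance $O(1/M)$ of the segment from $y^+$ to $y^-$. So their points are positive for large $M$. ∎

**The pattern.** For $e\colon\sigma_n\to\sigma_m$ in $E$ and $t\ge1$, (A3) gives an extension $e(t)$ of $\sigma_n$ in which every pump of $e$ is repeated $t$ times. By (A1), it is an extension of $\rho$. Its error is $\delta_e+t\Delta_e$.

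Form a list $e_1,\dots,e_r$ of $M$ groups. Each group contains every member of $E$ once, and the first group contains $e_0$ a second time. Given numbers $t_j\ge1$, use (A3) over $\rho$ to merge the runs $e_j(t_j)$ within each group, and then to merge the $M$ results. This yields a word of $L(\mathcal S)$ in which the contribution of each group to each gap is contiguous. Whatever the order, its error is
$$\delta(\rho)+\sum_j\bigl(\delta_{e_j}+t_j\Delta_{e_j}-\delta(\rho)\bigr)=\delta_{e_0}+M\sum_{e\in E}\bigl(\delta_e-\delta(\rho)\bigr)+\sum_jt_j\Delta_{e_j}.\tag{2}$$

We check that the effects of the pumps that one group contributes to gap $p$ form a round for $G_p,y_p,y_{p+1}$. Here $N$ is twice the total number of pumps in $E$. Only counters $x$ moved by gap $p$ matter.

Let $y_p(x)=0$. The anchor $(i,x)$ from (c) has $\beta_i<p$, and gap $p$ is safe for it by Claim 5.2. For $e\in E$, consider its first pump $v$ of gap $p$ with $\mathrm{eff}_x(v)\neq0$, inserted at a cut $q$. All pumps between boundary $i$ and $v$ have $x$-effect $0$. So the height of $q^+$ is the height of $q$ plus $\mathrm{eff}_x(v)$, and monotonicity gives $\mathrm{eff}_x(v)>0$.

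If $y_{p+1}(x)=0$, the anchor has $\beta_i>p$. For the last such pump $v$, the height of $q^-$ is the height of $q$ minus $\mathrm{eff}_x(v)$. Hence $\mathrm{eff}_x(v)<0$.

Choose $M$ large enough for Claim 5.6 in all gaps, and such that the middle term on the right of (2) lies in $\Lambda$. Claim 5.4 allows this, and it also gives $\delta_{e_0}\in\Lambda$. So there are integers $c'_j$ such that (2) vanishes for $t_j=c'_j$.

Now take $t_j=c'_j+t$. There are finitely many possible orders in the merges, so one of them occurs for infinitely many factorials $t$. It defines a pattern $W$ whose words $v_1,\dots,v_k$ are the pumps. Put $c_l=c'_j$ if $v_l$ comes from the list entry $e_j$. Then:

- $W(c+t\mathbf 1)\in L(\mathcal S)$ for infinitely many factorials $t$;
- $W(\mathbf 1)$ is a merge of runs $\sigma_m$;
- the error of $W(\cdot)$, as an affine function of the exponents, vanishes at $c$.

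Apply Claim 5.6 in every gap to obtain weights $b_1,\dots,b_k$. Scaling them together with the $y_p$, we may assume that they are integers.

**Membership in $D$.** It remains to show that $W(c+tb)\in D$ for large $t$. By (b) we have $y_0=0$, so the weighted effect of the pumps before gap $p$ is $y_p$. Using (b) again, $W(c+tb)$ has error $0$. So its total effect is $0$, and every height for an anchor $(i,x)$ equals the actual value of counter $x$.

Call the cuts of the words $u_l$, including their ends, *joints*. Each counter attains its minimum at a joint or in a copy of a pump adjacent to a joint. There are finitely many such cuts. Fix one of them, $q$, with its joint $J$ in gap $p$, and fix a counter $x$.

The value of $x$ at $q$ is affine in $t$. Its slope is $Y(x)\ge0$, where $Y$ is the point that Claim 5.6 assigns to $J$. If $Y(x)>0$, the value is positive for large $t$.

Suppose $Y(x)=0$. By Claim 5.6 and (c), there is an anchor $(i,x)$ such that all pumps between boundary $i$ and $J$ have $x$-effect $0$. Hence $q$ has the same height as the corresponding cut of $W(\mathbf 1)$, which lies in gap $p$. Since each $G_r$ spans $X_r$, no gap strictly between $\beta_i$ and $p$ moves $x$. By Claim 5.2, this height is non-negative. This completes the proof of Lemma 4.3. ∎

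## 6 Bidirected systems

A PVASS is *bidirected* if each transition has a reverse one, which swaps the two states, negates the counter update, and exchanges push and pop. It is *alphabetically bidirected* [18] if, in addition, the alphabet has an involution $a\mapsto\bar a$ and the reverse of an $a$-transition reads $\bar a$, where $\bar\varepsilon=\varepsilon$. For the class TOWER, see [19].

**Theorem 6.1.** *Regular separability of an alphabetically bidirected PVASS from an alphabetically bidirected VASS is TOWER-complete. Hardness holds already if the PVASS is a pushdown automaton.*

Here disjointness no longer implies separability, as the example in [18, Lemma 6.1] shows. We therefore need another criterion.

Let $A$ have an involution with $\mathrm{eff}(\bar a)=-\mathrm{eff}(a)$. Let $\mathcal G$ be a possibly infinite graph with edge labels in $A\cup\{\varepsilon\}$, in which every edge has a reverse edge with the opposite label. Let $L(\mathcal G)$ be the set of labels of walks from a vertex $s$ to a vertex $t$.

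For $U\subseteq[1,d]$, a *$U$-walk* is a walk all of whose prefixes have non-negative effect outside $U$. Call $U$ *closed at $s$* if the effects of the $U$-walks from $s$ are bounded outside $U$. There is a least such set $U_s$. It is obtained from $U=\emptyset$ by repeatedly adding a counter that is unbounded on the $U$-walks from $s$.

**Lemma 6.2.** *$L(\mathcal G)$ is not regularly separable from $D$ if and only if, for both $U=U_s$ and $U=U_t$, there is a $U$-walk from $s$ to $t$ with effect $0$.*

**Lemma 6.3.** *For bidirected PVASS of size $n$ with $d$ counters, there is a bound $H$, a tower of $O(d+1)$ exponentials in $n$, with the following property. If two configurations with empty stack are connected by a run, then they are connected by a run of stack height at most $H$.*

Reachability in bidirected VASS is in EXPSPACE, and runs with doubly exponential counter values suffice [17]. Reachability in bidirected PVASS is TOWER-hard [10]. Storing the stack in the control state thus gives the following.

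**Corollary 6.4.** *Reachability in bidirected PVASS is TOWER-complete, and elementary in every fixed dimension.*

We first deduce the theorem from the two lemmas.

*Proof of Theorem 6.1. Upper bound.* Given a PVASS $P$ and a VASS $V$, let $\mathcal G$ be the synchronised product of the configuration graph of $P$ with the control graph of $V$. Label each edge by the transition of $V$ it uses, if any. Then $L(\mathcal G)=h^{-1}(L(P))\cap R$, so by Lemma 2.1 it suffices to check the criterion of Lemma 6.2.

To compute $U_s$, we must decide whether a counter is bounded in the bidirected PVASS $P\times V$ with the counters in $U$ deleted. Every run splits into pushes that are never undone and parts with well-matched stack operations. By Lemma 6.3, the latter need only $H$ additional stack symbols.

So the same counter values are reachable in the VASS that stores up to $H$ stack symbols in its state and may forget them all at any time. Boundedness of a given VASS counter is decidable in exponential space [8]. The set $U_t$ is computed in the same way.

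To test for a $U$-walk of effect $0$, give each counter in $U$ a partner, with loops that increment both or decrement both. This is a reachability question in a bidirected PVASS, so Corollary 6.4 applies.

*Lower bound.* We reduce from reachability between states $s$ and $t$ of a bidirected PVASS $P$, with empty stack and zero counters at both ends. By Lemma 6.3 and [17], if there is a run, then there is one whose counter sum stays below a tower $N$ of polynomial height.

By [16], there is a VASS $B$ of polynomial size, not bidirected, whose reachability set from $q_0(0)$ is finite and contains a configuration with a state $q_1$ and a counter $r\ge N$. We record its history on the stack, in the spirit of [2]. Build $P'$ from:

- two copies $B_s,B_t$ of $B$ on shared counters, in which each transition also pushes its name in $B$;
- the system $P$, on its own counters and stack symbols, in which each transition also subtracts the sum of its counter updates from $r$;
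- transitions pushing a new symbol $\#$, from $q_1$ in $B_s$ to $s$ and from $q_1$ in $B_t$ to $t$;
- all reverse transitions.

The initial state is $q_0$ in $B_s$, and the final state is $q_0$ in $B_t$.

An accepting run of $P'$ projects to a run of $P$, if we treat the states of $B_s$ as $s$ and those of $B_t$ as $t$. Conversely, $P'$ can reach $r\geq N$ in $B_s$, simulate a run of $P$, and undo the history in $B_t$.

In every reachable configuration of $P'$, the stack below $\#$ (the whole stack, if $\#$ is absent) spells a run of $B$ from $q_0(0)$. Its final counter values are the current ones, with the counters of $P$ added to $r$. So all counters of $P'$ are bounded.

Label each transition of $P'$ by its own name. Dropping the counters gives a pushdown automaton, and dropping the stack gives a VASS. Both are alphabetically bidirected. If $P'$ has an accepting run, their languages intersect. Otherwise they are separable by Lemma 6.2, since $\emptyset$ is closed at the initial vertex. ∎

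**The criterion.** The second half of the next proof adapts the pumping argument of [18, Section 5].

*Proof of Lemma 6.2.* Let $U=U_s$, with bound $B$ outside $U$, and suppose that no $U$-walk from $s$ to $t$ has effect $0$. Consider the $U$-walks from $s$ to $t$ whose effect vanishes outside $U$. If $\pi_1,\pi_2,\pi_3$ are such walks, then so is $\pi_1\bar\pi_2\pi_3$. So their effects form a coset that avoids $0$, or the empty set. By (F1), there is an $m$ such that none of these effects is $0$ modulo $m$.

Build a DFA that stores the effect modulo $m$, and the counters outside $U$ as long as they stay in $[0,B]$. When they first leave this range, it accepts for good if one of them is negative, and rejects for good otherwise. If they never leave it, the DFA accepts unless they end at $0$ and the effect is $0$ modulo $m$. This DFA separates $L(\mathcal G)$ from $D$. The case $U=U_t$ follows by reversing all walks.

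Conversely, suppose both walks exist. Prefixing the $U_s$-walk shows that $U_s$ is closed at $t$. By symmetry, $U_s=U_t$.

Take a DFA whose language includes $L(\mathcal G)$. To each vertex, assign the set of DFA states reached on labels of walks from $s$ to that vertex. Identifying vertices with equal sets gives a finite graph $\mathcal G'$, again with reverse edges. By induction on walks, the DFA accepts all of $L(\mathcal G')$. So it suffices to show that $L(\mathcal G')$ meets $D$.

Following the construction of $U_s$, we build a closed $\emptyset$-walk $\mu$ at $s$ in $\mathcal G'$ whose effect is positive on the current set $U$. Start with the empty walk, and suppose $x$ is added to $U$. By Dickson's lemma, $\mathcal G'$ has $U$-walks $\pi,\pi'$ from $s$ to the same vertex with $\mathrm{eff}(\pi)\le\mathrm{eff}(\pi')$ outside $U$, strictly in $x$. Replace $\mu$ by $\mu^j\pi'\bar\pi$ for a large $j$.

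Build $\nu$ at $t$ in the same way, and let $\pi$ now be the $U_s$-walk of effect $0$. For large $j$, the walk $\mu^j\pi\,\nu^j\bar\pi\,\bar\mu^j\pi\,\bar\nu^j$ leads from $s$ to $t$, and its label is in $D$. ∎

**Bounding the stack.** As in [10], we saturate by stack height and encode congruences as binomial ideals. The new point is to track the dimension of successive quotients.

*Proof of Lemma 6.3.* Encode state $j$ out of $m$ as $(j,m-j)$ in two more counters, and put $k=d+2$. A transition now subtracts some $u\in\mathbb N^k$ and then adds some $v\in\mathbb N^k$.

Write $u\sim_h v$ if a run of stack height at most $h$ connects $u$ and $v$, with empty stack at both ends. This is a congruence on $\mathbb N^k$. Let $I_h$ be the ideal of $S=\mathbb Q[X_1,\dots,X_k]$ spanned by all $X^u-X^v$ with $u\sim_hv$. It consists of the polynomials whose coefficients sum to zero on every class. We must bound the point at which the chain $I_0\subseteq I_1\subseteq\cdots$ becomes stationary.

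*The dimension does not increase.* Let $T$ be the set of push transitions and $\Gamma$ the stack alphabet. Define $S$-linear maps $\varphi\colon S^T\to S$ and $\psi\colon S^T\to S^\Gamma$ on basis vectors as follows. If $\tau$ subtracts $u_\tau$, adds $v_\tau$ and pushes $\gamma$, then $\varphi(e_\tau)=X^{u_\tau}$ and $\psi(e_\tau)=X^{v_\tau}e_\gamma$.

The module $\psi^{-1}(I_h^\Gamma)$ is spanned by the differences $X^ue_\tau-X^{u'}e_{\tau'}$ such that $\tau,\tau'$ push the same symbol and $u+v_\tau\sim_hu'+v_{\tau'}$. These describe a push, a run of height at most $h$, and a matching pop. Therefore
$$I_{h+1}=I_0+\varphi\bigl(\psi^{-1}(I_h^\Gamma)\bigr).$$
Put $N_h=I_{h+1}/I_h$. Then $N_{h+1}$ is a quotient of a submodule of $N_h^\Gamma$. So the Krull dimension of $N_h$ does not increase with $h$, and the chain is stationary once $N_h=0$.

*Degrees.* Fix a degree-compatible monomial order. We claim that the initial ideal $\mathrm{in}(I_h)$ is generated in degree at most some $B_h$ that is elementary in $n+h$.

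Add a variable $Y_w$ for each stack content $w$ of length at most $h$. Let $J$ be generated by the binomials $Y_wX^u-Y_{w'}X^v$ that describe the transitions between these contents. Then $Y_\varepsilon I_h$ is the part of $J\cap S[Y_\varepsilon]$ of degree one in $Y_\varepsilon$.

By Dubé's theorem [9], reduced Gröbner bases have degree at most doubly exponential in the number of variables and the degree of the generators. Apply it first to $J$ with an elimination order, which bounds the degrees of generators of $I_h$. Applying it to these generators proves the claim.

*The dimension drops quickly.* Suppose $N_h,\dots,N_{h+r-1}$ are non-zero and all have dimension $j$. Then $I_{h+r}/I_h$ has dimension $j$ too. We use the standard description of dimension by Hilbert functions: for ideals $J\subsetneq J'$, the set $\mathrm{in}(J')\setminus\mathrm{in}(J)$ contains $\Theta(m^{\dim J'/J})$ monomials of degree at most $m$.

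Group the monomials into $(B_h+1)^k$ *cells* by truncating each exponent at $B_h$. A cell is a translate of some $\mathbb N^i$, and we call $i$ its dimension. Each cell lies inside $\mathrm{in}(I_h)$ or is disjoint from it, and we consider only the latter cells. A monomial ideal that meets an $i$-dimensional cell contains all but $o(m^i)$ of its $\Theta(m^i)$ monomials of degree at most $m$.

Hence $\mathrm{in}(I_{h+r})$ meets no cell of dimension greater than $j$. Each of the $r$ steps adds $\Theta(m^j)$ monomials, so it must meet a $j$-dimensional cell that was not met before. Thus $r\le(B_h+1)^k$.

There are $k+1$ possible dimensions. So the chain is stationary at a height obtained by iterating a fixed elementary function $k+1$ times. ∎

## 7 Conclusion

Regular separability from VASS languages is decidable for context-free languages, for PVASS languages, and for every amalgamation class with decidable emptiness. In the alphabetically bidirected setting, a stack on one side raises the complexity from EXPSPACE [18] to TOWER. A stack on both sides makes the problem undecidable [18].

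Without bidirectedness, our proof gives no complexity bound, because it does not bound the size of a witness. For PVASS, the problem contains reachability, whose exact complexity is open [11]. For context-free languages, it contains VASS reachability and is thus Ackermann-hard. We do not know whether a matching upper bound holds.
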